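# Number variance of the generalized Rosenzweig-Porter model beyond the saddle point

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the variance of the number of eigenvalues in an interval for the generalized Rosenzweig-Porter model in its fractal phase, with real or complex Gaussian couplings and smooth diagonal disorder. The result is rigorous, has an additive error that vanishes as a power of the matrix size, and holds uniformly from the level spacing to the bandwidth. The variance is the sum of the replica saddle-point value, the Dyson-Mehta number variance, and a second universal scaling function on the Thouless scale, which we give explicitly. This proves the predicted form of the level compressibility, fixes its exact range of validity, and shows how the real and complex models differ beyond leading order.**

## 1 Introduction

The fluctuations of the number of levels in an interval distinguish ergodic from localized quantum systems. If the interval holds $L$ levels on average, the variance is $L$ for Poisson levels and of order $\ln L$ for the Gaussian ensembles [1]. The Rosenzweig-Porter (RP) model [2] has an intermediate phase with fractal eigenvectors [3,4], in which both behaviors occur at different scales.

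Venturelli, Cugliandolo, Schehr and Tarzia [5] studied this crossover with a replica saddle point. For a window of half-width $y$ times the Thouless energy, they found that the level compressibility (the variance divided by the mean) tends to

$$\chi_T(y)=\frac{2y\arctan y-\ln(1+y^2)}{\pi y}.\tag{1}$$

The Gaussian fluctuations around the saddle point were not resummed, and the connection with short windows was examined numerically. Later work extended the leading order to Wishart, Wigner and orthogonally invariant couplings, and to large deviations [6,7].

More is known for complex couplings. At the localization transition, the limiting two-point function has been computed exactly [8,9]. Frahm, Guhr and Müller-Groeling [9] expanded it to second order at large coupling. Refs. [9,10] also showed that GUE statistics fail at the square root of the Breit-Wigner width, measured in level spacings. Duits and Johansson [11] proved central limit theorems for smooth mesoscopic test functions, and these already contain the Poisson-kernel smoothing behind Eq. (1). For real couplings, an integral representation is available at the transition [12].

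To our knowledge, the number variance of the real model in the fractal phase has not been obtained beyond leading order, and no formula covering all window sizes has been proved in either symmetry class. We supply both here.

### 1.1 The model

We consider the $N\times N$ matrix

$$\mathcal H=A+\nu N^{-\gamma/2}B,\qquad 1<\gamma<2,\quad \nu>0.\tag{2}$$

Here $B$ is a GOE ($\beta=1$) or GUE ($\beta=2$) matrix, with $\langle|b_{ij}|^2\rangle=1/2$ for $i\ne j$ and $\langle b_{ii}^2\rangle=1/\beta$. The independent matrix $A$ is diagonal. Its entries $a_j$ are i.i.d., with a smooth density $p$ such that

$$\int_{p>0}\frac{|p^{(k)}(a)|^2}{p(a)}\,da<\infty\qquad\text{for every }k\ge1.\tag{3}$$

This covers the Gaussian law of the original model, the Cauchy law, and the convolution of either with any probability distribution.

Let $\kappa_1$ and $\kappa_2$ be the mean and variance of the number of eigenvalues in $[E_1,E_2]$, and let $\chi=\kappa_2/\kappa_1$. We multiply all energies by $N$, writing $x_j=NE_j$, $\alpha_j=Na_j$, $\rho(x)=p(x/N)$ and $\rho_j=\rho(x_j)$. The relevant parameters are

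$$T=\tfrac12\nu^2N^{2-\gamma},\qquad g=2\pi T\rho_1\rho_2,\qquad L=\sqrt{\rho_1\rho_2}\,(x_2-x_1),\qquad y=L/g.\tag{4}$$

Thus $g$ is the number of levels in a mini-band, and for narrow windows $y$ is the variable of Eq. (1).

### 1.2 Summary of the results and outline

Let $\zeta(x)$ be the solution in the upper half-plane of

$$\zeta=x+Tm(\zeta),\qquad m(\zeta)=\int\frac{\rho(\alpha)\,d\alpha}{\alpha-\zeta}.\tag{5}$$

With $\zeta_j=\zeta(x_j)$, define

$$\theta_\zeta(\alpha)=-\frac1\pi\arg(\alpha-\zeta),\qquad f=\theta_{\zeta_2}-\theta_{\zeta_1},\qquad V_0=N\operatorname{Var}f(\alpha_1).\tag{6}$$

When $p$ and the window are symmetric, $V_0$ is exactly the saddle-point variance of Ref. [5].

The Dyson-Mehta number variance [1,13] is

$$\Sigma_\beta^2(L)=L-2\int_0^L(L-v)Y_\beta(v)\,dv,\qquad Y_2=\mathsf s^2,\quad Y_1=\mathsf s^2+\mathsf s'\Big(\frac12-\int_0^v\mathsf s\Big),\tag{7}$$

where $\mathsf s(v)=\sin(\pi v)/(\pi v)$. For $L\ge1$, with $\gamma_E$ Euler's constant,

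$$\Sigma^2_\beta(L)=\frac{2\ln L}{\beta\pi^2}+c_\beta+O(1/L),\qquad c_\beta=\frac{2(\ln2\pi+\gamma_E+1)}{\beta\pi^2}-\frac{\delta_{\beta,1}}4.\tag{8}$$

**Theorem.** *Assume (3), and fix a compact interval on which $p>0$. There is $c=c(\gamma)>0$ such that, uniformly for all $E_1<E_2$ in this interval,*

$$\kappa_1=\frac1\pi\int_{x_1}^{x_2}\operatorname{Im}m(\zeta(x))\,dx+O(N^{-c}),\tag{9}$$

$$\boxed{\ \kappa_2=V_0+\Sigma_\beta^2(L)+\Phi_\beta(y)+O(N^{-c})\ }\tag{10}$$

*where*

$$\Phi_\beta(y)=-\frac1{\beta\pi^2}\left[\ln(1+y^2)+\frac{2y^2}{1+y^2}\right]+\frac{y^2(3+y^2)}{2\pi^2(1+y^2)^2}.\tag{11}$$

The error in Eq. (10) tends to zero even when $\kappa_2$ is of order $N$. For $\beta=2$, the function $\Phi_2$ is equivalent to the second-order term that Ref. [9] found at $\gamma=2$ (see Section 5.3). What is new in that case is its validity throughout the fractal phase, for every window. The function $\Phi_1$ appears to be new.

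For $L$ bounded away from zero and $L=o(N)$, the theorem gives

$$\chi=[1+o(1)]\left[\chi_T(L/g)+\frac{\Sigma^2_\beta(L)}{L}\right].\tag{12}$$

Among windows with a fixed center and $1\le L\le g$, the minimum of $\chi$ and its location are asymptotic to

$$\chi_{\min}=2\sqrt{\frac{\ln g}{\beta\pi^3g}},\qquad L_*=\sqrt{\frac{g\ln g}{\beta\pi}}.\tag{13}$$

In the range of Eq. (12), $\chi/\chi_T\to1$ if and only if $L/L_*\to\infty$.

In Section 2 we split the counting function into a saddle-point term and a remainder, using the method of characteristics [4,14]. In Section 3 we compute their covariance. In Section 4 we compute the variance of the remainder and complete the proof. Section 5 treats the compressibility, and two technical lemmas are proved in the Appendices.

For short windows we couple two Dyson Brownian motions, as in Refs. [15,16], and use a resolvent weight inspired by Ref. [17]. Ref. [18] used such couplings to obtain subleading variance terms for Wigner matrices.

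## 2 The counting function along Dyson's Brownian motion

We write $X\prec Y$, or $X=O_\prec(Y)$, if for all $\epsilon,K>0$ one has $|X|\le N^\epsilon Y$ with probability at least $1-N^{-K}$ for large $N$. The quantities that we average have moments bounded by powers of $N$, so these estimates pass to averages.

A point $z$ is *in the bulk* if $\operatorname{Re}z/N$ lies in a fixed compact interval where $p>0$. We enlarge this interval slightly when needed. The small parameter is

$$\delta=T^{-1/2}+T/N.$$

### 2.1 Saddle-point term and remainder

We have $N\mathcal H=NA+W$, where $W$ is a matrix Brownian motion at time $T$. Its entries satisfy $\langle|W_{ij}|^2\rangle=T$ for $i\neq j$ and $\langle W_{ii}^2\rangle=2T/\beta$. The ordered eigenvalues at time $\tau$ obey [19,20]

$$d\lambda_i=\sqrt{2/\beta}\,d\mathsf B_i+\sum_{j\ne i}\frac{d\tau}{\lambda_i-\lambda_j},\tag{14}$$

with standard Brownian motions $\mathsf B_i$ independent of each other and of $A$. Put

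$$\Lambda_\tau(z)=\sum_i\ln(\lambda_i-z),\qquad M_\tau=-\Lambda_\tau'.$$

The number of levels below $x$ is $\mathcal N_\tau(x)=-\pi^{-1}\operatorname{Im}\Lambda_\tau(x+i0)$.

By (3), all derivatives of $p$ are integrable, so its Fourier transform decays faster than any power. Hence $|m^{(k)}|\le C_kN^{-k}$ on the closed upper half-plane. The map $\zeta\mapsto z+\tau m(\zeta)$ is therefore a contraction for $\tau\le T$. We call its fixed point $\zeta_\tau(z)$ and set $m_\tau=m\circ\zeta_\tau$. This function obeys the same derivative bounds, and $\operatorname{Im}m_\tau(x)=\pi\rho(x)+O(T/N)$. It is constant along each characteristic $z_s=\zeta-sm(\zeta)$.

Define

$$D_\tau=M_\tau-m_\tau,\qquad \Lambda_\tau^*=\Lambda_0\circ\zeta_\tau+\frac\tau2m_\tau^2,\qquad \mathcal R_\tau=\Lambda_\tau-\Lambda^*_\tau.$$

Taking $-\pi^{-1}\operatorname{Im}$ on the real axis gives $\mathcal N_\tau=\mathcal N^*_\tau+R_\tau$, with $|R_\tau|\le CN$. We omit the index when $\tau=T$. Note that $I^*=\mathcal N^*(x_2)-\mathcal N^*(x_1)$ equals $\sum_jf(\alpha_j)$ plus a constant, so

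$$\kappa_2=V_0+2\operatorname{Cov}\big(I^*,R(x_2)-R(x_1)\big)+\operatorname{Var}\big(R(x_2)-R(x_1)\big).\tag{15}$$

We apply Itô's formula along a characteristic, using

$$\sum_{i\ne j}\frac1{(\lambda_i-z)(\lambda_i-\lambda_j)}=\frac{M'-M^2}2.$$

With $b=1/\beta-1/2$, this gives

$$d\mathcal R=d\mathcal M-\Big(\frac12D^2+bM'\Big)ds,\qquad d\mathcal M=\sqrt{\frac2\beta}\sum_i\frac{d\mathsf B_i}{\lambda_i-z_s},\tag{16}$$

$$dD=(DM'+bM'')\,ds+d\xi,\qquad d\xi=-\sqrt{\frac2\beta}\sum_i\frac{d\mathsf B_i}{(\lambda_i-z_s)^2}.\tag{17}$$

All of $\mathcal R$, $\mathcal M$ and $\xi$ start from zero. Direct differentiation also gives

$$\partial_z\Lambda^*_\tau=-m_\tau-\zeta_\tau'\,D_0(\zeta_\tau).\tag{18}$$

The following estimates are proved in Appendix A.

**Lemma 1.** *Fix $\epsilon>0$, and let $\eta=\operatorname{Im}z$ and $\Psi=(\eta+\tau)^{-1/2}+\eta^{-1}$. Simultaneously for $\tau\le T$ and bulk $z$ with $N^\epsilon\le\eta\le N^{1-\epsilon}$,*

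$$D_\tau^{(k)}\prec\Psi\eta^{-k},\qquad\mathcal R_\tau\prec1,\qquad|\langle D_\tau\rangle|+|\langle D_\tau^2\rangle|\prec\Psi^3+N^{-1}.\tag{19}$$

*These bounds also hold, with the same $m$, for the model with one site removed. Moreover, $R_\tau(x)\prec1$ simultaneously for real bulk $x$ and $T/2\le\tau\le T$.*

For $\tau\ge T/2$ we have $\operatorname{Im}\zeta_\tau(x)\asymp T$. Equations (18) and (19) then imply

$$\mathcal N_\tau^*(x+u)-\mathcal N_\tau^*(x)=\rho(x)u+O_\prec(\delta|u|),\qquad|u|\le1/\delta.\tag{20}$$

All two-point quantities will be expressed through

$$Q=T\int\frac{\rho(\alpha)\,d\alpha}{(\alpha-\zeta_2)(\alpha-\bar\zeta_1)}=1-\frac{x_2-x_1}{\zeta_2-\bar\zeta_1},\tag{21}$$

where we used partial fractions and Eq. (5). In particular $Q=1$ when $x_1=x_2$. Without the complex conjugation, the integral is a difference quotient of $m$, hence $O(1/N)$. Therefore

$$T\langle D_0(\zeta_2)\overline{D_0(\zeta_1)}\rangle=Q+O(T/N),\qquad T\langle D_0(\zeta_2)D_0(\zeta_1)\rangle=O(T/N).\tag{22}$$

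Since $m_T$ and $\rho$ have derivatives of order $1/N$,

$$\zeta_2-\bar\zeta_1=\big(x_2-x_1+2\pi iT\sqrt{\rho_1\rho_2}\big)[1+O(T/N)],$$

and so

$$1-Q=\frac y{y+i}\,[1+O(T/N)].\tag{23}$$

### 2.2 Approximate translation invariance

**Lemma 2.** *Let $F$ be a bounded function of $(A,W)$, and let $F_s$ be its value after replacing every $\alpha_j$ by $\alpha_j-s$. Then $|\partial_s^k\langle F_s\rangle|\le C_kN^{-k/2}\sup|F|$.*

*Proof.* Move the shift onto the density $\prod_jp(a_j+s/N)$. The $L^1$ norm of its $k$th derivative does not depend on $s$. At $s=0$, this derivative equals the density times

$$N^{-k}\sum_{k_1+\dots+k_N=k}\frac{k!}{\prod_jk_j!}\prod_j\frac{p^{(k_j)}(a_j)}{p(a_j)}.$$

Group the terms according to the set $\{j:k_j>0\}$. Each factor with $k_j>0$ has mean zero, so different groups are orthogonal. There are $O(N^k)$ groups, and each has bounded $L^2$ norm by (3). The Cauchy-Schwarz inequality concludes the proof. ∎

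The shift turns $\mathcal N(x)$ into $\mathcal N(x+s)$ and $\Lambda_0(\zeta(x))$ into $\Lambda_0(\zeta(x)+s)$. Since $T[m_T(x+s)-m_T(x)]=O(\delta|s|)$, it turns $R(x)$ into $R(x+s)+O_\prec(\delta|s|)$.

Set $\mathcal C(x,x')=\langle R(x)R(x')\rangle$. Applying Lemma 2 with $k=1$ to $R(x)$ and $R(x)R(x')$, truncated at $N^\epsilon$, we obtain for $|s|\le1/\delta$

$$\langle R(x+s)\rangle-\langle R(x)\rangle\prec\delta|s|,\qquad\mathcal C(x+s,x'+s)-\mathcal C(x,x')\prec\delta|s|,\tag{24}$$

up to errors smaller than every power of $N$.

## 3 Covariance of the saddle-point term and the remainder

The variable $I^*$ can fluctuate by $\sqrt N$, so an approximation of $R$ with error $N^{-c}$ would not determine the covariance in Eq. (15). We compute it by removing one site instead.

Let $\hat H$ be $N\mathcal H$ without its first row and column. Let $\mathbf v$ be the off-diagonal part of that column, and $S(z)=\mathbf v^\dagger(\hat H-z)^{-1}\mathbf v$. By the Schur complement formula, $\mathcal N(x)$ is the number of eigenvalues of $\hat H$ below $x$, plus one if

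$$\alpha_1<U\equiv x+S(x)-W_{11}.$$

Neither $\hat H$ nor $U$ depends on $\alpha_1$. Up to a constant, the conditional mean of $R(x)$ given $\alpha_1=\alpha$ is thus

$$q(\alpha)=\operatorname{Prob}(U>\alpha)-\theta_{\zeta(x)}(\alpha).$$

Permutation symmetry yields the exact identity

$$\operatorname{Cov}(I^*,R(x))=\int G(\alpha)q(\alpha)\,d\alpha,\qquad G=(f-\langle f\rangle)\rho.\tag{25}$$

Now $\theta_\zeta$ is the tail distribution of the Cauchy law whose characteristic function is $e^{ik\zeta}$ for $k>0$. The saddle point therefore amounts to giving the self-energy a Cauchy law, a general phenomenon discussed in Ref. [21]. We need the first correction.

### 3.1 Distribution of the self-energy

Let $\varphi_k(z)=\langle e^{ikS(z)}\rangle$. We claim that, for real bulk $x$ and $k\ge N^{-10}$,

$$\varphi_k(x)-e^{ikTm_T(x)}\prec\delta\min(k,1/T).\tag{26}$$

Write $\hat M(z)=\operatorname{Tr}(\hat H-z)^{-1}$. The Gaussian integral over $\mathbf v$ gives

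$$\varphi_k(z)=\Big\langle\prod_j\Big(1-\frac{2ikT/\beta}{\hat\lambda_j-z}\Big)^{-\beta/2}\Big\rangle=\Big\langle\exp\Big[ikT\int_0^1\hat M(z+2ikTt/\beta)\,dt\Big]\Big\rangle.\tag{27}$$

First take $\operatorname{Im}z\asymp\ell_0=N^{2/5}$, so that $\Psi^3+N^{-1}\le C\delta/T$. For $kT\le\ln^2N$, write the integral in Eq. (27) as $m_T(z)+\bar D$. Lemma 1 gives

$$\bar D=\hat M(z)-m_T(z)+O_\prec(\Psi^2)\prec\Psi,\qquad\langle\bar D\rangle\prec\delta/T,\qquad\langle\bar D^2\rangle\prec\delta/T.$$

Expanding $e^{ikT\bar D}$ to second order proves the bound (26) at $z$. For $kT>\ln^2N$, both terms of Eq. (26) are smaller than every power of $N$. Indeed, the modulus of the product in Eq. (27) decreases with $k$, and $\operatorname{Im}m_T$ is bounded below.

It remains to descend to the real axis. The difference $F(z)=\varphi_k(z)-e^{ikTm_T(z)}$ is holomorphic and continuous up to the axis. Since $|e^{ikS}|\le1$, Lemma 2 bounds $\varphi_k^{(j)}$ by $C_jN^{-j/2}$. The derivatives of the second term are $O(N^{-j})$, uniformly in $k$. The $j$th finite difference therefore satisfies

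$$\sum_{l=0}^j(-1)^l\binom jlF(x+il\ell_0)=O(\ell_0^jN^{-j/2})=O(N^{-j/10}).$$

The terms with $l\ge1$ have already been estimated. Choosing $j$ large and fixed proves Eq. (26).

### 3.2 Evaluation of the covariance

Averaging over $W_{11}$ gives $\langle e^{ikU}\rangle=e^{ikx-k^2T/\beta}\varphi_k(x)$. Since $\operatorname{Im}\zeta\asymp T$, we obtain for $k\ge N^{-10}$

$$\langle e^{ikU}\rangle-e^{ik\zeta}=-\frac{k^2T}\beta e^{ik\zeta}+O_\prec\big(\delta\min(k,1/T)\big).\tag{28}$$

For $k<N^{-10}$, the left side is $O(N^2\sqrt k)$. This follows from $|\varphi_k(x)-\varphi_k(x+i\sqrt k)|\le C\sqrt k$ and $\langle|S(x+i\sqrt k)|\rangle\le NT/\sqrt k$.

Let $\hat G(k)=\int Ge^{-ik\alpha}d\alpha$. Fourier inversion gives the absolutely convergent integral

$$\int Gq=\frac1\pi\operatorname{Im}\int_0^\infty\hat G(k)\big[\langle e^{ikU}\rangle-e^{ik\zeta}\big]\frac{dk}k.$$

Because $\|G\|_1\le2N$ and $\|G'\|_1\le C$, we have $|\hat G(k)|\le C\min(N,1/k)$. The error in Eq. (28) thus contributes $O_\prec(\delta)$, and the range $k<N^{-10}$ contributes $O(N^{-2})$. The main term is $(T/\beta)\int G\theta_\zeta''$.

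Subtracting the values at the two endpoints and integrating by parts, we find

$$\operatorname{Cov}\big(I^*,R(x_2)-R(x_1)\big)=-\frac T\beta\int f'^2\rho+O_\prec(\delta).$$

Finally $\theta_\zeta'=-\pi^{-1}\operatorname{Im}(\alpha-\zeta)^{-1}$, so Eq. (21) gives

$$2\operatorname{Cov}\big(I^*,R(x_2)-R(x_1)\big)=-\frac{2}{\beta\pi^2}(1-\operatorname{Re}Q)+O_\prec(\delta).\tag{29}$$

## 4 Variance of the remainder

### 4.1 The smoothed remainder

Let $h$ be the centered Gaussian density of standard deviation $\ell$, with $N^\epsilon\le\ell\le\delta^{-1/2}$. Shifting the contour, we have

$$\bar R(x)\equiv\int h(u)R(x+u)\,du=-\frac1\pi\operatorname{Im}\int h(u+i\ell)\,\mathcal R(x+u+i\ell)\,du.\tag{30}$$

The shifted kernel has integral one and bounded $L^1$ norm. The range $|u|>\ell\ln N$ is negligible, because Weyl's inequality gives $|\mathcal R(z)|\le CN(\|W\|+T)$ for $\operatorname{Im}z\ge1$.

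Consider the characteristic ending at $z=x+u+i\ell$, and let $\zeta$ be its starting point. Equations (17) and (19), together with the bound $\xi_s\prec1/\eta_s$ of Appendix A, give

$$D_s(z_s)-D_0(\zeta)\prec\eta_s^{-1}+\delta T^{-1/2},\qquad\int_0^TM_s'(z_s)\,ds\prec1/\ell.$$

We insert these estimates in Eq. (16). Replacing $\zeta$ by $\zeta(x)$ costs $O_\prec(\ell/T)$, so

$$\mathcal R(z)=\mathcal M(z)-\frac T2D_0(\zeta(x))^2+O_\prec(1/\ell).\tag{31}$$

The two main terms are $O_\prec(1)$. They are uncorrelated, because $\mathcal M$ has mean zero given $A$.

For two such characteristics $z_s$ and $\tilde z_s$, the Itô isometry gives

$$\langle\mathcal M(z)\overline{\mathcal M(\tilde z)}\rangle=\frac2\beta\int_0^T\frac{\langle M_s(z_s)-\overline{M_s(\tilde z_s)}\rangle}{z_s-\overline{\tilde z_s}}\,ds=\frac2\beta\ln\frac{z_0-\overline{\tilde z_0}}{z-\overline{\tilde z}}+O_\prec(1/\ell).$$

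In the last step we replaced $M_s$ by $m_s$, which makes the integrand a total derivative. Without the conjugation, the integrand is a difference quotient of $M_s$ and is $O_\prec(\Psi/\eta_s+1/N)$. Hence $\langle\mathcal M(z)\mathcal M(\tilde z)\rangle\prec1/\ell$.

The variables $D_0(\zeta_j)$ are centered sums of independent terms of size $O(1/T)$, with total variance $O(1/T)$. Their fourth cumulants are $O(T^{-3})$. Equation (22) then gives

$$T^2\big\langle\operatorname{Im}[D_0(\zeta_1)^2]\operatorname{Im}[D_0(\zeta_2)^2]\big\rangle=\operatorname{Re}Q^2+O(\delta).$$

We substitute these results in Eq. (30) and move the contours back to the real axis. For all bulk $x_1\le x_2$,

$$\langle\bar R(x_1)\bar R(x_2)\rangle=\frac1{\beta\pi^2}\iint h(u)h(u')\ln\frac{|\zeta_2-\bar\zeta_1|}{|x_2-x_1+u'-u|}\,du\,du'+\frac{\operatorname{Re}Q^2}{4\pi^2}+O_\prec(1/\ell).\tag{32}$$

Equations (22) and (31) also show that $\langle\bar R\rangle\prec1/\ell$. Taking $\ell=\delta^{-1/2}$ and using Eq. (24), we get $\langle R(x)\rangle\prec\sqrt\delta$. Together with Eq. (18) and $\langle D_0\rangle=0$, this proves Eq. (9).

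### 4.2 Short windows

Set $\Delta_x(u)=\mathcal N(x+u)-\mathcal N(x)-\rho(x)u$. The next lemma is proved in Appendix B.

**Lemma 3.** *Let $w\ge N^\epsilon$ and $w^{106}\le1/\delta$. For bulk $x,x'$ and $|u|,|u'|\le w$,*

$$\langle\Delta_x(u)^2\rangle=\Sigma^2_\beta(\rho(x)|u|)+O_\prec(1/w),\tag{33}$$

$$\langle\Delta_x(u)\Delta_{x'}(u')\rangle\prec1/w\qquad\text{if }|x-x'|\ge w^{106}.\tag{34}$$

By Eq. (20), the same estimates hold with $R(x+u)-R(x)$ in place of $\Delta_x(u)$.

We fix $w_1=\delta^{-1/106}$ and $w_2=w_1^{1/106}$. If $x_2-x_1\le w_1$, then $\Phi_\beta(y)$ and the right side of Eq. (29) are $O_\prec(\delta)$. Equations (15) and (33) then prove Eq. (10). From now on we assume $x_2-x_1>w_1$.

### 4.3 General result

We now remove the smoothing from Eq. (32).

*Equal energies.* For $|u|,|u'|\le w_1/2$, Eqs. (24) and (33) give

$$\mathcal C(x+u,x+u')=\mathcal C(x,x)-\tfrac12\Sigma^2_\beta(\rho(x)|u-u'|)+O_\prec(1/w_1).$$

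Average this against $h(u)h(u')$ with $\ell=\sqrt{w_1}$, and use Eq. (8). Comparing with Eq. (32) at coinciding points, the integrals of $\ln|u-u'|$ cancel. We are left with

$$\mathcal C(x,x)=\frac{\ln[2\rho(x)\operatorname{Im}\zeta(x)]}{\beta\pi^2}+\frac{c_\beta}2+\frac1{4\pi^2}+O_\prec(w_1^{-1/2}).\tag{35}$$

*Distinct energies.* Let $\psi(s)=\mathcal C(x_1,x_2+s)-\mathcal C(x_1,x_2)$, so that $\psi\prec1$. Equations (24) and (34) show that $\psi$ is almost additive:

$$\psi(s+s')=\psi(s)+\psi(s')+O_\prec(1/w_2),\qquad|s|,|s'|\le w_2.$$

Summing over $s'=0,s,\dots,(k-1)s$, with $k=\lfloor w_2/|s|\rfloor$, gives

$$\psi(s)=\psi(ks)/k+O_\prec(1/w_2)\prec(1+|s|)/w_2.$$

Smoothing with $\ell=\sqrt{w_2}$ therefore changes $\mathcal C(x_1,x_2)$ by $O_\prec(1/\ell)$. Equations (21) and (32) yield

$$\mathcal C(x_1,x_2)=-\frac{\ln|1-Q|}{\beta\pi^2}+\frac{\operatorname{Re}Q^2}{4\pi^2}+O_\prec(w_2^{-1/2}).\tag{36}$$

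We now add the terms of Eq. (15), using Eqs. (29), (35), (36) and $\operatorname{Im}\zeta_j=\pi T\rho_j[1+O(\delta)]$:

$$\kappa_2-V_0=\frac2{\beta\pi^2}\Big[\ln\big(g|1-Q|\big)-1+\operatorname{Re}Q\Big]+c_\beta+\frac{1-\operatorname{Re}Q^2}{2\pi^2}+O_\prec(w_2^{-1/2}).$$

By Eq. (23), at a cost $O(\delta)$ we may substitute

$$g|1-Q|=\frac L{\sqrt{1+y^2}},\qquad\operatorname{Re}Q=\frac1{1+y^2},\qquad\operatorname{Re}Q^2=\frac{1-y^2}{(1+y^2)^2}.$$

Equation (8) then gives Eq. (10). This proves the theorem for any $c<\min(\gamma-1,1-\gamma/2)/(2\cdot106^2)$. ∎

## 5 Level compressibility

### 5.1 Scaling limit

By Eqs. (18), (22) and (23), the covariance of $\partial_x\mathcal N^*$ at two points $x,x'$ of the window is

$$\frac1{2\pi^2T}\,\frac{1+O(L/N)}{1+(x-x')^2/(4\pi^2T^2\rho_1\rho_2)}+O(1/N).$$

Integrating over $x$ and $x'$ gives

$$V_0=L\chi_T(y)+O(L^2/N).\tag{37}$$

Likewise, Eq. (9) gives $\kappa_1=L[1+O((L+g)/N)]+O(N^{-c})$. Since $\chi_T(y)\asymp\min(y,1)$ and $|\Phi_\beta(y)|\le Cy\chi_T(y)$, both $\Phi_\beta$ and the error in Eq. (37) are $o(L\chi_T)$ when $L=o(N)$. This proves Eq. (12).

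For fixed $y>0$ and $\gamma>3/2$, the error in Eq. (37) tends to zero. Every non-vanishing term of the variance is then universal:

$$\kappa_2=gy\chi_T(y)+\frac{2\ln(gy)}{\beta\pi^2}+c_\beta+\Phi_\beta(y)+o(1).$$

### 5.2 Behavior below the Thouless energy

For $1\ll L\ll g$, Eq. (12) becomes

$$\chi=[1+o(1)]\left[\frac L{\pi g}+\frac{2\ln L}{\beta\pi^2L}\right].$$

Minimizing this expression gives Eq. (13), since $\chi$ stays of order one when $L\asymp1$ or $L\asymp g$. The first term dominates exactly when $L/L_*\to\infty$. This refines the square-root scale of Refs. [9,10] by a logarithm and a constant, and extends it to the real model.

### 5.3 Limiting cases

*Wide windows.* As $y\to\infty$, the correction to the saddle point saturates at

$$\kappa_2-V_0=\frac{2(\ln g-1)}{\beta\pi^2}+c_\beta+\frac1{2\pi^2}+o(1).$$

It grows like $\ln N$. This corrects the estimate $O(N^{1-\gamma})$ given for it in Ref. [5], without affecting the leading order found there.

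*Real versus complex couplings.* The term $V_0$ does not depend on $\beta$, which explains why Eq. (1) describes both models. At equal $\nu$ and for $L\to\infty$, their variances differ by

$$\kappa_2^{\rm GOE}-\kappa_2^{\rm GUE}=\frac1{\pi^2}\left[\ln\frac{2\pi L}{\sqrt{1+y^2}}+\gamma_E+\frac1{1+y^2}\right]-\frac14+o(1).$$

*Comparison with the critical complex model.* A term $\Phi_\beta(L/g)$ in the variance corresponds formally to the following term in the two-point function:

$$\frac{\Phi_\beta''(y)}{2g^2}=\frac1{2\pi^2g^2}\operatorname{Re}\left[\frac{2/\beta}{(y+i)^2}+\frac{4i/\beta}{(y+i)^3}+\frac3{(y+i)^4}\right].$$

For $\beta=2$ this coincides with Eq. (2.22) of Ref. [9], where $g$ is called $\Gamma_1$. That result was obtained by supersymmetry, so it provides an independent check of all three terms of Eq. (11).

## 6 Conclusions

We have computed the number variance of the generalized RP model up to a vanishing error, for every bulk window and throughout the fractal phase. The replica saddle point describes a sum of independent contributions from the diagonal entries. Everything it omits from the variance is independent of $p$ once expressed through $L$ and $g$, and equals $\Sigma^2_\beta(L)+\Phi_\beta(L/g)$.

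The exponent $c$ that we obtain is very small and has not been optimized. Lemma 2 requires a globally smooth density, so the box and semicircle laws are not covered. It also remains open to reach the same accuracy for higher cumulants, and for the non-Gaussian couplings of Refs. [6,7]. The latter would show whether $\Phi_\beta$ is as insensitive to the choice of $B$ as $\chi_T$ is.

## A Details of the resolvent estimates

Here we prove Lemma 1. Call $(\tau,\zeta)$ admissible if $\zeta$ is in the bulk, $\operatorname{Im}\zeta\le N$, and $\eta_\tau=\operatorname{Im}z_\tau\ge N^\epsilon$. For such pairs $\operatorname{Im}m(\zeta)\asymp1$. Hence $-d\eta_s/ds\asymp1$ and $\operatorname{Im}\zeta\asymp\eta_s+s$.

*Bounds with high probability.* The terms of $M_0(\zeta)$ are independent, are bounded by $1/\operatorname{Im}\zeta$, and have total variance $O(1/\operatorname{Im}\zeta)$. Bernstein's inequality gives $D_0\prec(\operatorname{Im}\zeta)^{-1/2}$.

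Stop the process when $|D_\tau(z_\tau)|$ first reaches $N^{-\epsilon/4}$ for an admissible pair. Until then $\operatorname{Im}M\le C$, so $|M'|\le C/\eta$ and $|M''|\le C/\eta^2$. Taylor's formula for $D$, viewed as a function of $\zeta$ between $\zeta$ and $\zeta+iN^{-\epsilon/8}\eta$, improves the first bound to

$$|M'|\le CN^{-\epsilon/8}/\eta+C/N.$$

If $\operatorname{Im}\zeta>N/2$, this follows instead from $|M'|\le N/\eta^2$. In both cases $\int|M'|\,ds=o(1)$.

The quadratic variations of the stopped martingales $\xi$ and $\mathcal M$ are at most $C/\eta_\tau^2$ and $C\ln N$. The exponential martingale inequality, applied on dyadic ranges of $\eta_\tau$, gives $\sup_{s\le\tau}|\xi_s|\prec1/\eta_\tau$ and $\mathcal M\prec1$. Grönwall's inequality in Eq. (17) now yields $D\prec\Psi$.

A union bound on a polynomially fine net, with the trivial Lipschitz bound in $\zeta$, makes this estimate simultaneous. Since $\Psi\le2N^{-\epsilon/2}$, the process is stopped with probability smaller than any power of $N$.

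As $\epsilon$ and the bulk interval are arbitrary, Cauchy's formula gives the derivative bounds. Equation (16) and $\int\Psi^2ds\le C$ give $\mathcal R\prec1$.

*Averages.* Initially $\langle D_0\rangle$ and $\langle D_0^2\rangle$ are $O(1/N)$. This remains true if a site is removed, and nothing else in the argument changes in that case. Along a characteristic,

$$\frac d{ds}\langle D^2\rangle=\Big\langle2D^2M'+2bDM''+\frac{M'''}{3\beta}\Big\rangle\prec\frac{\Psi^3}\eta+\frac{\Psi^2}N+\frac1{N^2}.$$

Integration gives $\langle D^2\rangle\prec\Psi^3+1/N$. Next,

$$\frac d{ds}\langle D\rangle=\frac12\partial_z\langle D^2\rangle+m_s'\langle D\rangle+b\,\partial_z^2\langle D\rangle+bm_s''.$$

For $j=1,2$, Cauchy's formula and Grönwall's inequality turn a bound $\langle D\rangle\prec\Psi^j+1/N$ into $\langle D\rangle\prec\Psi^{j+1}+1/N$. Two steps complete the proof of Eq. (19).

*The real axis.* Let $\eta=N^\epsilon$ and $v_i=\lambda_i-x$. Then

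$$\operatorname{Im}[\Lambda_\tau(x+i0)-\Lambda_\tau(x+i\eta)]=\sum_i\arctan\frac\eta{v_i}=\sum_i\frac{\eta v_i+O(\eta^2)}{v_i^2+\eta^2}=O\big(\eta|M_\tau(x+i\eta)|\big).$$

For $\tau\ge T/2$, Eq. (18) shows that $\Lambda^*_\tau$ also changes by $O_\prec(\eta)$. Hence $R_\tau\prec N^\epsilon$ for every $\epsilon>0$. ∎

## B Comparison with the circular ensembles

Here we prove Lemma 3. Set $\rho=\rho(x)$, $r=w^7$ and $n=2\lceil r^{15}\rceil$. Let $\phi$ be an arbitrarily small fixed power of $N$.

### B.1 The reference process

We use four classical facts about the circular ensembles with $n$ points.

1. At unit density and for even $n$, the two-point function is $1-Y_{\beta,n}$. Here $Y_{\beta,n}$ is given by Eq. (7) with $\mathsf s(v)$ replaced by $\sin(\pi v)/[n\sin(\pi v/n)]$ [13].
2. The CUE count in an arc is a sum of independent Bernoulli variables [22], with variance $O(\ln n)$.
3. Alternate points of the union of two independent COE samples form a CUE sample [23].
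4. For $\beta\ge1$, circular Dyson Brownian motion has a unique strong solution without collisions and preserves the circular ensemble [19,24].

Fact 1 implies, for $0\le v\le n/2$,

$$|Y_{\beta,n}-Y_\beta|\le C\frac{(1+v)^2}{n^2},\qquad|Y_{\beta,n}|\le\frac C{1+v},\qquad1-Y_{\beta,n}\le Cv.\tag{B.1}$$

Facts 2 and 3, with Jensen's inequality, bound the exponential moments of centered arc counts. All arc counts are therefore within $O_\prec(1)$ of their means.

Relabel the $\lambda_i$ so that the index $\lfloor\mathcal N^*(x)\rfloor$ becomes $0$. This choice depends only on $A$. Let $\mathcal I=\{-n/2<i\le n/2\}$.

At time $T-r^4$, draw an independent circular sample of density $\rho$. Extend it periodically to a sequence $(\mu_i)_{i\in\mathbb Z}$, with $\mu_0$ the first positive point. For $i\in\mathcal I$, evolve $\mu_i$ by Eq. (14), with the same $\mathsf B_i$ as $\lambda_i$ and with the sum taken symmetrically over $\mathbb Z$. This is a stationary circular Dyson Brownian motion.

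Outside an event of probability smaller than any power of $N$, the following bounds hold throughout $[T-r^4,T]$:

$$|\lambda_i-\lambda_0-i/\rho|\le\phi\ \ (|i|\le n),\qquad\operatorname{Im}M_\tau(\lambda_0+in)\le C,\qquad|\mu_i-i/\rho|\le\phi.\tag{B.2}$$

The first two follow from Lemma 1, Eq. (20) and the bound $|\partial_\tau\mathcal N^*_\tau|\le C$, which holds when $M_0(\zeta_\tau)$ is bounded. The same estimates give $\lambda_0(T)-x\prec1$.

At a fixed time, the third follows from the bound on arc counts, because the center of mass of one period is a Brownian motion with variance $O(r^4/n)$. To make it simultaneous, use a time grid of mesh $n^{-3}$. After a grid time $\tau_0$, the process $J=\sum_{i\in\mathcal I}[\mu_i(\tau)-\mu_i(\tau_0)]^2$ has drift at most $Cn^2$, since $(\vartheta-\vartheta_0)\cot\vartheta\le1$ for $\vartheta,\vartheta_0\in(0,\pi)$. Its quadratic variation grows at rate at most $8J$. It therefore reaches $1$ before the next grid time with exponentially small probability.

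We stop the processes when (B.2) first fails.

### B.2 Relaxation of the difference

Introduce the weight

$$P(\mu)=\frac\eta{\mu^2+\eta^2}\operatorname{sech}\frac\mu{r^{10}},\qquad\eta=r+\pi\rho(T-\tau).$$

For $i\in\mathcal I$, put $P_i=P(\mu_i)$ and $d_i=\lambda_i-\mu_i$. Let $\bar d$ be the mean of the $d_i$ with weights $P_i$, and set

$$e_i=d_i-\bar d,\qquad V=\sum_{i\in\mathcal I}P_ie_i^2.$$

By (B.2), $|e_i|\le4\phi$ and $\sum_iP_i=\pi\rho+o(1)$. We will show that

$$\langle V(T)\rangle\prec1/r.\tag{B.3}$$

The noise cancels in $d_i$. Moreover, $V=S_2-S_1^2/S_0$ is a concave function of the sums $S_k=\sum_iP_id_i^k$. Itô's formula thus gives

$$dV\le\sum_i\big(e_i^2\,dP_i+2P_ie_i\,\dot d_i\,d\tau\big).$$

Write $X=\lambda_i-\lambda_j$ and $Y=\mu_i-\mu_j$, so that $XY>0$ and $X-Y=e_i-e_j$. A pair $i<j$ in $\mathcal I$ contributes to the drift

$$
\begin{aligned}
&2(P_ie_i-P_je_j)\Big(\frac1X-\frac1Y\Big)+\frac{P_i'e_i^2-P_j'e_j^2}Y\\
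&\quad=-\frac{(e_i-e_j)^2}{XY}\Big[P_i+P_j-\frac{P_i-P_j}Y(e_i+e_j)\Big]+e_i^2k_{ij}+e_j^2k_{ji},
\end{aligned}\tag{B.4}
$$

where $k_{ij}=[P_j-P_i-P_i'(\mu_j-\mu_i)]/Y^2$. We estimate the resulting terms in three groups.

*Dissipation.* Since $|(\ln P)'|\le2/\eta$, we have $|P_i-P_j|\le(P_i+P_j)|Y|/\eta$. The bracket in Eq. (B.4) is therefore at least $(1-o(1))(P_i+P_j)$. Also,

$$XY\le(2+o(1))(\mu_i^2+\mu_j^2+2\eta^2)\le(2+o(1))\,\eta\,(P_i^{-1}+P_j^{-1}).$$

Using $\sum_{i<j}P_iP_j(e_i-e_j)^2=S_0V$, the first terms on the right of Eq. (B.4) sum to at most $-\pi\rho V/(3\eta)$.

*Transport.* The remaining coefficient of $e_i^2$ is $\partial_\tau P+P''/\beta+\sum_{j\in\mathcal I\setminus i}k_{ij}$. Without the sech factor, and with $z=i\eta$, it equals

$$\operatorname{Im}\Big\{\frac1{(\mu_i-z)^2}\Big[\sum_{j\in\mathcal I\setminus i}\frac1{\mu_j-z}-i\pi\rho+\frac{2/\beta}{\mu_i-z}\Big]\Big\}.$$

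By (B.2), the bracket is $O(\phi/\eta+\eta/n)$, while $\sum_i|\mu_i-z|^{-2}\le C/\eta$.

The sech factor changes $P'$, $P''$ and $\partial_\tau P$ by $O(r^{-20})$. It therefore changes $k_{ij}$ by $O(r^{-20}\min(1,1/|Y|))$, and each coefficient by $O(\phi r^{-20})$. Summing over the $n$ indices, the transport terms contribute at most $C\phi^3(\eta^{-2}+r^{-5})$.

*Forces from outside $\mathcal I$.* Since $\sum_iP_ie_i=0$, we may subtract the exterior force on $\lambda_0$ from that on each $\lambda_i$. For $|\mu_i|\le\phi r^{10}$, (B.2) bounds this difference, and also the exterior force on $\mu_i$, by $C\phi r^{10}/n$. These indices contribute $O(\phi^3r^{-5})$.

For the other indices, $P_i+|P_i'|\le Ce^{-\phi}$. Their contribution is negligible, because the time integrals of the inverse gaps have averages bounded by a power of $N$. For the $\mu_i$, this follows from (B.1). For the $\lambda_i$, note that $\sum_ii\lambda_i$ has drift $\sum_{i<j}(j-i)/(\lambda_j-\lambda_i)$ and changes by at most $N^2\|W\|$ between times $0$ and $T$.

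Up to this negligible term, the drift of $\eta^{-1/3}V$ is at most $C\phi^3\eta^{-1/3}(\eta^{-2}+r^{-5})$. Initially $V\le C\phi^2$ and $\eta\asymp r^4$, while finally $\eta=r$. Integration gives $\langle V(T)\rangle\le C\phi^3/r$, which proves (B.3).

### B.3 Moments of the counts

Let $\mathcal N^\mu$ be a counting function of the points $\mu_i(T)$, and define

$$Z(s)=\mathcal N^\mu(s+u)-\mathcal N^\mu(s)-\rho u,\qquad\Delta(s)=\mathcal N(x+s+u)-\mathcal N(x+s)-\rho u.$$

The process $Z$ is stationary and centered. Both processes are $O_\prec(1)$ for $|s|\le2r$.

With $s_0=x-\bar d\prec1$, we have $\lambda_i-x=\mu_i-s_0+e_i$. Since $P_i\ge1/(Cr)$ for $|\mu_i|\le2r$,

$$\frac1r\int_0^r|\Delta(s)-Z(s+s_0)|\,ds\le\frac2r\sum_{|\mu_i|\le2r}|e_i|\le C\sqrt{V(T)}.\tag{B.5}$$

By Lemma 2, averaging $\langle\Delta(s)^2\rangle$ over $s\in[0,r]$ changes it by $O_\prec(r/\sqrt N)$. Removing the random shift $s_0$ from the average of $Z^2$ costs $O_\prec(1/r)$. Equations (B.3) and (B.5) therefore give

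$$\langle\Delta_x(u)^2\rangle=\langle Z(0)^2\rangle+O_\prec(r^{-1/2}).$$

Equation (B.1) now proves Eq. (33).

For Eq. (34), construct a second reference process at $x'$, with centered count $\tilde Z$ and shift $\tilde s_0$. Since $|x-x'|\gg n$, Eqs. (18) and (19) show that the two index sets are disjoint outside a negligible event determined by $A$. On that event, drive the reference processes with fresh Brownian motions. Then $Z$ and $\tilde Z$ are independent, although the shifts may depend on both. The preceding argument gives

$$|\langle\Delta_x(u)\Delta_{x'}(u')\rangle|\le\Big\langle\sup_{|s|\le\phi}|\Theta(s)|\Big\rangle+O_\prec(r^{-1/2}),\qquad\Theta(s)=\frac1r\int_0^rZ(v)\tilde Z(v+s)\,dv.$$

By (B.1) and Young's inequality, the autocovariances of $Z$ and $\tilde Z$ have $L^2$ norms $O(w^2)$ over a period. Independence and the Cauchy-Schwarz inequality give $\langle\Theta(s)^2\rangle\le Cw^4/r=Cw^{-3}$.

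Under (B.2), both $\Theta$ and its Lipschitz constant are $O(\phi^2)$. Hence

$$\sup_{|s|\le\phi}|\Theta(s)|^3\le C\phi^2\int_{-2\phi}^{2\phi}\Theta(s)^2\,ds.$$

The average of the supremum is thus at most $C\phi/w$, which proves Eq. (34). ∎
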